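\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\trip}{\mathsf{trip}}
\DeclareMathOperator{\prom}{\mathsf{prom}}
\DeclareMathOperator{\Inv}{\mathsf{Inv}}
\DeclareMathOperator{\SYT}{\mathsf{SYT}}
\newcommand{\fsl}{\mathfrak{sl}}

\title{Web bases in degree two from paths in a plane tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz, Pechenik, Pfannerer, Striker, and Swanson proved that the fully reduced hourglass plabic graphs of Pl\"ucker degree two give a rotation-invariant basis of $U_q(\fsl_r)$-invariants. The basis is indexed by two-column tableaux, and its trip permutations are their promotion permutations. We give a short, direct proof. Every trip in one of Fraser's webs runs along one side of a path in a plane tree, and this description yields the trip permutations, full reducedness, and linear independence. For the converse, an Euler characteristic count replaces the classification of reduced plabic graphs.
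\end{abstract}

\maketitle

\section{Introduction}

A \emph{web} is a planar diagram that encodes an invariant tensor. Kuperberg \cite{Kuperberg} found bases of webs for $U_q(\fsl_2)$ and $U_q(\fsl_3)$ that can be recognized from the diagrams and are \emph{rotation-invariant}: turning the disk permutes the basis, up to signs. Gaetz, Pechenik, Pfannerer, Striker, and Swanson \cite{GPPSS4} obtained such a basis for $U_q(\fsl_4)$ from their \emph{fully reduced hourglass plabic graphs}. In arbitrary rank, Fraser \cite{Fraser} built a web basis for the $\mathrm{SL}_r$-invariants of $2r$ vectors, the case of \emph{Pl\"ucker degree two}, by means of a map $\mathcal F$ from two-column tableaux to webs.

The two constructions were reconciled by the following main theorems of \cite{GPPSS2}. The resulting webs have since been related to Springer fibers \cite{Cummings} and to pattern avoidance \cite{ST}. Here $V_q$ is the standard representation of $U_q(\fsl_r)$; the other terms are defined in Section~\ref{sec:background}.

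\begin{theorem}[{\cite[Thm.~1.1]{GPPSS2}}]\label{thm:basis}
The tensor invariants of the fully reduced $r$-hourglass plabic graphs of Pl\"ucker degree two, taken up to sign, form a rotation-invariant basis of $\Inv_{U_q(\fsl_r)}(V_q^{\otimes 2r})$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.2]{GPPSS2}}]\label{thm:bijection}
Fraser's map $\mathcal F$ takes $\SYT(r\times2)$ bijectively onto the move-equivalence classes of fully reduced $r$-hourglass plabic graphs of standard type and Pl\"ucker degree two. Every fully reduced graph $G$ in the class $\mathcal F(T)$ has $\trip_\bullet(G)=\prom_\bullet(T)$. Under $\mathcal F$, promotion becomes rotation and evacuation becomes reflection.
\end{theorem}

The only proof we know of is the one in \cite{GPPSS2}. It establishes the trip permutations and the full reducedness of Fraser's graphs by inductions that remove an ``ear,'' with a case analysis of how trips meet the ear. Its converse direction uses Postnikov's move-equivalence theorem and the circular Bruhat order \cite{Postnikov}, together with a separate treatment of degree one. The basis property is quoted from \cite{Fraser}.

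We replace these ingredients by two observations. The first is that all trips of a Fraser graph can be written down at once. The graph is built on a plane tree with $r$ marked points, and its trips are the two sides of the paths between marks (Proposition~\ref{prop:walks}). The trip permutations, full reducedness, and linear independence then follow by counting marks. The second is that, in any contracted fully reduced graph, Euler's formula puts each white vertex to the left of exactly one $\trip_1$-segment and each black vertex to the left of exactly three. This forces the graph to come from a triangulation (Lemma~\ref{lem:structure}).

No theorem of \cite{GPPSS2}, \cite{Fraser}, or \cite{Postnikov} is assumed. Apart from elementary facts on tableaux and triangulations, we quote only the three standard properties of tensor invariants in \S\ref{sec:invariants}. We also carry out the reduction to contracted graphs, which is left implicit in \cite{GPPSS2}.

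Several ingredients are due to others. From \cite{GPPSS2} we take the formula for $\prom_i(T)(1)$, the pair of trips that rules out an overweight square, and the rule that recovers the weights of a triangulation from its graph. Lemma~\ref{lem:structure} is their structural statement, with a different proof. Theorem~\ref{thm:duality} is Fraser's duality between webs and matchings, which we reprove. Labeling regions by the trips that have them on their left is a standard device for plabic graphs \cite{Postnikov,Scott,OPS}.

Section~\ref{sec:background} fixes definitions and introduces the tree. Section~\ref{sec:trips} finds the trips of a Fraser graph, and Section~\ref{sec:fraser} deduces full reducedness and independence. Section~\ref{sec:local} treats contractions and square faces. Section~\ref{sec:converse} proves the converse and then the two theorems.

\section{Background and preliminaries}\label{sec:background}

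We assume $r\ge2$, the case $r=1$ being trivial. The points $1,\dots,2r$ lie clockwise on the boundary of a disk, and $[x,y]$ is the clockwise interval from $x$ to $y$.

\subsection{Promotion permutations and matchings}

Let $T\in\SYT(r\times2)$ be a standard Young tableau with $r$ rows and two columns. To form its \emph{promotion} $\mathcal P(T)$, erase $1$ and repeatedly slide into the hole the smaller of the entries below it and to its right. Then write $2r+1$ in the final hole and subtract $1$ from every entry. For $1\le i\le r-1$, let $\prom_i(T)(1)$ be the entry that slides from row $i+1$ to row $i$. The \emph{promotion permutations} \cite{GPPSSprom} are defined by
\begin{equation}\label{eq:prom}
\prom_i(T)(j)\equiv \prom_i(\mathcal P^{j-1}(T))(1)+j-1 \pmod{2r},
\end{equation}
and $\prom_\bullet(T)$ is the tuple of all of them. On this shape, \emph{evacuation} turns the tableau through $180^\circ$ and replaces each entry $x$ by $2r+1-x$; see \cite{Stanley}.

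Write $o_1<\dots<o_r$ and $c_1<\dots<c_r$ for the two columns of $T$. Let $M(T)$ be the noncrossing perfect matching whose arcs have smaller ends $o_j$ and larger ends $c_j$. This is a bijection from $\SYT(r\times 2)$ to noncrossing matchings. We write $\bar x$ for the partner of $x$. The next lemma is known; see \cite{PPR} and \cite[Prop.~3.2]{GPPSS2}.

\begin{lemma}\label{lem:tableau}
Promotion rotates $M(T)$ by $x\mapsto x-1$, and evacuation reflects it by $x\mapsto 2r+1-x$. If $\bar1=c_k$, then $\prom_i(T)(1)$ is $o_{i+1}$ for $i<k$ and $c_{i+1}$ for $i\ge k$.
\end{lemma}

\begin{proof}
The index $k$ is the least one with $c_k<o_{k+1}$, where $o_{r+1}=\infty$. So $o_2,\dots,o_k$ slide up, $c_k$ slides left, and $c_{k+1},\dots,c_r$ slide up. This gives the formula. The first column has lost $1$ and gained $\bar1$, which is also what happens to the set of smaller ends when the point $1$ is renamed $2r+1$. The claim about evacuation is immediate.
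\end{proof}

\subsection{Hourglass plabic graphs}\label{sec:hourglass}

The definitions here follow \cite[\S2.2]{GPPSS2}.

\begin{definition}
An \emph{$r$-hourglass plabic graph of standard type and Pl\"ucker degree two}, from now on simply a \emph{graph}, is a properly black-and-white colored graph embedded in the disk, with a positive \emph{multiplicity} $m(e)$ on each edge. The boundary vertices $1,\dots,2r$ are black, and each lies on a single edge, of multiplicity one. At each internal vertex the multiplicities sum to $r$. An edge $e$ consists of $m(e)$ \emph{strands}, twisted so that their clockwise order is the same at both ends.
\end{definition}

Parallel edges are allowed. The \emph{valence} of a vertex is its number of edges. If there are $n_\circ$ white and $n_\bullet$ internal black vertices, then counting strands gives
\begin{equation}\label{eq:count}
n_\circ-n_\bullet=2.
\end{equation}

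For $1\le i\le r-1$, a \emph{$\trip_i$-segment} is a maximal walk along strands with the following rule. At a white vertex it leaves $i$ strands clockwise from where it arrived (the $i$th left), and at a black vertex it leaves $i$ strands counterclockwise (the $i$th right). Its reverse is a $\trip_{r-i}$-segment. The $\trip_i$-segment starting at the boundary vertex $x$ ends at $\trip_i(G)(x)$, and $\trip_\bullet(G)$ is the tuple of these permutations.

Along any walk, we can number the strands at each successive vertex clockwise by $\mathbb Z/r$ so that every strand of an edge of the walk has the same number at both ends. We call such a numbering \emph{consistent}. A $\trip_i$-segment adds $i$ at white vertices and subtracts $i$ at black ones, so it alternates between two numbers. In particular, a segment that turns back along an edge stays in that edge forever. These trivial segments are always ignored.

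\begin{definition}
Suppose that no segment visits a vertex twice; in particular, none is closed. An \emph{intersection} of two segments is a maximal path of vertices and edges common to both, possibly a single vertex. It is \emph{essential} if it contains a boundary vertex or if the segments cross there, meaning that the four edges by which they leave it alternate around it. A \emph{bad double crossing} consists of a $\trip_i$- and a $\trip_{i'}$-segment with $|i-i'|\le1$, and two essential intersections that occur in the same order on both.

A graph is \emph{fully reduced} if every component meets the boundary, no segment visits a vertex twice, and there is no bad double crossing.
\end{definition}

\emph{Move-equivalence} is generated by two moves. A \emph{contraction} deletes an internal vertex of valence two whose neighbors are distinct and internal, and merges these neighbors. (Deleting a component that is one edge of multiplicity $r$ counts as a degenerate contraction, but we will not need it.) A \emph{square move} applies to a face with four edges $u_ju_{j+1}$, $j\in\mathbb Z/4$, whose multiplicities $m_j$ sum to $r$. Up to contractions, it replaces these edges by a smaller square with colors reversed, whose edge $u'_ju'_{j+1}$ has multiplicity $m_{j+2}$, together with edges $u_ju'_j$ of multiplicity $m_{j-1}+m_j$.

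\subsection{Tensor invariants}\label{sec:invariants}

A graph $G$ determines, up to sign, an invariant linear form $[G]_q$ on $V_q^{\otimes2r}$. A \emph{proper labeling} of $G$ gives each edge $e$ a set of $m(e)$ colors from $\{1,\dots,r\}$, so that every color occurs exactly once at each internal vertex. Let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis of $V_q$. We use the following facts.
\begin{enumerate}
\item[(W1)] The value of $[G]_q$ on $\mathbf e_{j_1}\otimes\dots\otimes\mathbf e_{j_{2r}}$ is a sum of terms $\pm q^a$, one for each proper labeling with boundary colors $j_1,\dots,j_{2r}$. See \cite[\S\S2.1--2.2]{GPPSS4}, and \cite{FLL} for $q=1$.
\item[(W2)] Moves preserve $[G]_q$ up to sign. They are instances of the skein relations of \cite[\S2]{CKM}; the square move is a one-term case of the square relation.
\item[(W3)] The space $\Inv_{U_q(\fsl_r)}(V_q^{\otimes2r})$ has dimension $|\SYT(r\times2)|$, by Schur--Weyl duality.
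\end{enumerate}

\subsection{Fraser's map and the dual tree}\label{sec:map}

Let $M=M(T)$. Cut the boundary circle between every two cyclically adjacent points that are partners. The resulting $s\ge2$ intervals are the \emph{claws}; no arc has both ends in one claw. Shrinking each claw to a point turns $M$ into a dissection of an $s$-gon, where a $2$-gon is a single edge. Weight each side and diagonal by its number of arcs, noting that all sides get positive weight. Add diagonals of weight zero to obtain a triangulation.

The associated \emph{Fraser graph} $G$ has a white vertex for each corner of the polygon, joined to the points of its claw. It has a black vertex for each triangle, joined to its three corners. The edge from a triangle to a corner has as multiplicity the total weight on and beyond the opposite side of that triangle.

We work with the tree $\tau$ dual to the triangulation, drawn in the disk with its leaves at the $s$ cuts. Its trivalent \emph{nodes} are the internal black vertices of $G$. The $s$ \emph{regions} into which it divides the disk are the white vertices, and each region $w$ meets $\tau$ in a leaf-to-leaf path $\partial w$. Each arc of $M$ crosses $\tau$ once. We identify the arc with this crossing point and call it a \emph{mark}.

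An internal edge of $G$ joins a node $v$ to a region with a corner at $v$. \emph{Label} it by the set of marks on the branch of $\tau$ at $v$ opposite that corner. Label the boundary edge at $x$ by the single mark $\{x,\bar x\}$. The multiplicity of an edge is then the size of its label, and
\begin{equation}\label{eq:partition}
\text{the labels at each internal vertex partition } M.
\end{equation}
Indeed, at a node they are the three branches. At a region $w$ they are the marks on $\partial w$ and the branches hanging from $\partial w$.

Any two Fraser graphs of $T$ are move-equivalent, as Fraser observed. Their triangulations are connected by flips of diagonals of weight zero. Such a diagonal lies in a square face of $G$ whose edges are labeled by the four branches around the dual edge, so its multiplicities sum to $r$. The square move, followed by contraction of the two old black vertices, gives the graph of the flipped triangulation. We write $\mathcal F(T)$ for this move-equivalence class.

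\section{Trips follow paths in the tree}\label{sec:trips}

In this section and the next, $G$ is a Fraser graph of $T$, with matching $M$ and tree $\tau$. Our first goal is the following.

\begin{theorem}\label{thm:trip}
We have $\trip_\bullet(G)=\prom_\bullet(T)$.
\end{theorem}

Let $\alpha\ne\beta$ be marks, and let $\gamma$ be the path in $\tau$ from $\alpha$ to $\beta$. At each node of $\gamma$, a branch leaves to the left or to the right. Let $v_1,\dots,v_t$ be, in order, the nodes with a \emph{left branch}. These branches separate the regions $w_0,\dots,w_t$ that border $\gamma$ on its left. The regions are distinct, since two paths in a tree have connected intersection. Let $x$ and $y$ be the ends of the arcs $\alpha$ and $\beta$ on the left of $\gamma$. Equivalently, they are the ends for which $[x,y]$ contains neither $\bar x$ nor $\bar y$. Then
\[
L(\alpha,\beta)=(x,\,w_0,\,v_1,\,w_1,\,\dots,\,v_t,\,w_t,\,y)
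\]
is a path in $G$; see Figure~\ref{fig:walk}.

The marks on $\gamma$, including $\alpha$ and $\beta$, are the arcs with exactly one end in $[x,y]$. The marks on left branches are the arcs with both ends in $[x,y]$. We call marks of either kind \emph{left marks}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[wv/.style={circle,draw,fill=white,inner sep=1.8pt},
                    bv/.style={circle,fill,inner sep=1.8pt}]
\draw (-1,2.4)--(9,2.4);
\draw[gray,very thick] (-1,0)--(9,0) (2,0)--(2,1.4)--(1.5,2.4)
  (2,1.4)--(2.5,2.4) (6,0)--(6,2.4) (4,0)--(4,-0.9);
\draw[dashed] (0,2.4)--(0,-0.9) (8,2.4)--(8,-0.9);
\draw[orange,very thick] (0,2.4)--(0.9,1.1)--(2,0)--(4,1.1)--(6,0)--(7.1,1.1)--(8,2.4);
\foreach \p in {(0,0),(8,0),(5,0),(2,0.8),(1.75,1.9),(2.25,1.9),(6,1.5)}
  {\node at \p {$\times$};}
\node[below left] at (0,0) {$\alpha$};
\node[below right] at (8,0) {$\beta$};
\node[bv,label=above:$x$] at (0,2.4) {};
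\node[bv,label=above:$y$] at (8,2.4) {};
\node[bv,label=below:$v_1$] at (2,0) {};
\node[bv,label=below:$v_2$] at (6,0) {};
\node[bv] at (4,0) {};
\node[bv] at (2,1.4) {};
\node[wv,label=below left:$w_0$] at (0.9,1.1) {};
\node[wv,label=above:$w_1$] at (4,1.1) {};
\node[wv,label=below right:$w_2$] at (7.1,1.1) {};
\end{tikzpicture}
\caption{The path $L(\alpha,\beta)$ in orange and part of $\tau$ in gray, with the boundary of the disk on top. There are seven left marks, so this is a $\trip_6$-segment.}
\label{fig:walk}
\end{figure}

\begin{proposition}\label{prop:walks}
If there are $i+1$ left marks, then a $\trip_i$-segment follows $L(\alpha,\beta)$. Every segment of $G$ is one of these or the reverse of one.
\end{proposition}

\begin{proof}
The edge $w_{j-1}v_j$ is labeled by the branch at $v_j$ containing $\beta$, and $v_jw_j$ by the branch containing $\alpha$. So the labels along $L=L(\alpha,\beta)$ contain $\alpha$ and $\beta$ alternately. The path enters each white vertex by an \emph{$\alpha$-edge} and each black vertex by a \emph{$\beta$-edge}.

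At an internal vertex of $L$, divide the other edges into two groups: those met going clockwise from the $\alpha$-edge to the $\beta$-edge, and the rest. The labels in the first group contain only left marks, and those in the second contain none. Indeed, at $v_j$ the first group is the third edge, which is labeled by the left branch, and the second group is empty. At $w_j$, the edges of the first group go to points of $[x,y]$ and to nodes inside left branches. Those of the second group are labeled by right branches of $\gamma$ or, if $j$ is $0$ or $t$, by marks behind $\alpha$ or beyond $\beta$.

For an edge $e$ of $L$, let $\lambda(e)\ge1$ be the number of left marks in its label. Order its strands clockwise; this order is the same at both ends. Choose the $\lambda(e)$th strand from the end if $e$ is an $\alpha$-edge, and the $\lambda(e)$th from the beginning if $e$ is a $\beta$-edge. By \eqref{eq:partition} and the last paragraph, at every internal vertex of $L$ the clockwise interval from the chosen $\alpha$-strand to the chosen $\beta$-strand contains exactly $i+1$ strands. So the chosen strands move $i$ steps clockwise at white vertices and $i$ steps counterclockwise at black vertices. They form a $\trip_i$-segment.

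Now fix an internal vertex $u$. Each pair of strands in different edges at $u$ is joined there by exactly one segment, up to reversal. There are as many such pairs as there are pairs $\{\alpha,\beta\}$ of marks in different labels at $u$. For each of the latter, the path in $\tau$ between $\alpha$ and $\beta$ passes through the node $u$ or along the region $u$. So $L(\alpha,\beta)$ or $L(\beta,\alpha)$ visits $u$. These segments are distinct, since their ends determine $\{\alpha,\beta\}$. They therefore account for all segments through $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trip}]
Fraser's construction commutes with rotation. By Lemma~\ref{lem:tableau} and \eqref{eq:prom}, it is enough to compare the values at $1$. Let $\alpha=\{1,c_k\}$.

If $i<k$, let $\beta$ be the arc at $o_{i+1}$. Then $L(\alpha,\beta)$ runs from $1$ to $o_{i+1}$, and exactly $i+1$ arcs meet $[1,o_{i+1}]$. So $\trip_i(G)(1)=o_{i+1}$.

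If $i\ge k$, let $\beta$ be the arc at $c_{i+1}$. Then $L(\beta,\alpha)$ runs from $c_{i+1}$ to $1$, and exactly $r-i+1$ arcs meet $[c_{i+1},1]$. So it is a $\trip_{r-i}$-segment, and its reverse gives $\trip_i(G)(1)=c_{i+1}$.
\end{proof}

\section{Fraser graphs are fully reduced and independent}\label{sec:fraser}

Both results of this section are read off from the paths $L(\alpha,\beta)$.

\begin{theorem}\label{thm:reduced}
The graph $G$ is fully reduced.
\end{theorem}

\begin{proof}
Every component meets the boundary, and by Proposition~\ref{prop:walks} no segment visits a vertex twice. Every intersection contains a white vertex, because black vertices have valence at most three. So suppose that a $\trip_i$-segment $\ell$ and a $\trip_{i'}$-segment $\ell'$ both visit a white vertex $w$ and later a white vertex $w'$. It suffices to show that they take the same route from $w$ to $w'$, or else $|i-i'|\ge2$. Reversing both if necessary, we may assume that $\ell$ follows $L(\alpha,\beta)$, with $w=w_a$ and $w'=w_b$.

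Suppose that $\ell'$ also follows some $L(\alpha',\beta')$. Orient $\partial w$ and $\partial w'$ with their regions on the left. Extend the part of $\gamma$ from $v_{a+1}$ to $v_b$ backward along $\partial w$ and forward along $\partial w'$. The result is the path in $\tau$ from the first leaf of $\partial w$ to the last leaf of $\partial w'$, and its nodes with a left branch are exactly $v_{a+1},\dots,v_b$. So the route depends only on $w$ and $w'$, and is the same for $\ell'$.

Otherwise, the reverse of $\ell'$ follows some $L(\alpha',\beta')$. Let $A(w,w')$ be the set of arcs that either join the claws of $w$ and $w'$, or meet a claw lying strictly between $w$ and $w'$ in clockwise order. Arcs of the first kind lie on a left branch of $\gamma$, since two regions on the left of $\gamma$ can be adjacent only across such a branch. Arcs of the second kind have an end strictly inside $[x,y]$. So all are left marks other than $\alpha$ and $\beta$, and $|A(w,w')|\le i-1$. The same argument for the reverse of $\ell'$ gives $|A(w',w)|\le r-i'-1$. Every arc lies in one of these two sets. Hence $r\le(i-1)+(r-i'-1)$, that is, $i\ge i'+2$.
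\end{proof}

\begin{theorem}[cf.\ \cite{Fraser}]\label{thm:duality}
Give the arcs of a noncrossing matching $N$ distinct colors from $\{1,\dots,r\}$, and give each boundary vertex the color of its arc. These boundary colors extend to exactly one proper labeling of $G$ if $N=M$, and to none otherwise.
\end{theorem}

\begin{proof}
Suppose that a proper labeling exists. We claim that every interval $I=[x,y]$ contains at least as many arcs of $M$ as of $N$. If $I$ contains the $M$-partner $\bar x$ of $x$, then removing $x$ lowers the first number by one and the second by at most one. The same holds for $y$. By induction we may therefore assume $x\ne y$ and $\bar x,\bar y\notin I$, so that some $L(\alpha,\beta)$ runs from $x$ to $y$.

Let $U$ consist of the internal vertices of this path, the nodes inside its left branches, and the regions those branches enclose. A branch encloses as many regions as it has nodes, so $U$ has one more white vertex than black. A color occurring twice in $I$ matches two white vertices of $U$ to the boundary. It must then match some black vertex of $U$ to a vertex outside $U$. This can happen only along the third edges at $v_1,\dots,v_t$. Their total multiplicity is the number of arcs of $M$ inside $I$, which proves the claim.

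If $x<y$ are partners in $N$, then $\{x,\dots,y\}$ and $\{x+1,\dots,y-1\}$ are unions of arcs of $N$. By the claim they are unions of arcs of $M$, so $x$ and $y$ are partners in $M$. Thus $N=M$.

For $N=M$, the labels \eqref{eq:partition} give a proper labeling. In any proper labeling, the color of an arc matches two adjacent corners $w,w'$ of the triangulation to the boundary, and matches the other corners with the triangles. There is only one way to do so. As long as a triangle remains, some corner other than $w,w'$ lies in just one triangle. The two must be matched, and we remove both and repeat.
\end{proof}

\section{Contractions and square faces}\label{sec:local}

We now prepare for the converse with three local lemmas about arbitrary graphs.

\subsection{Contracting a fully reduced graph}

A contraction might conceivably make a segment visit a vertex twice, so we use a condition that is easier to track. If no segment runs twice along an edge, then an edge shared by two segments extends to a unique longest common subwalk. We still call this an intersection, and ``essential'' keeps its meaning.

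\begin{definition}
A graph is \emph{weakly reduced} if every component meets the boundary, no segment runs twice along an edge, and no bad double crossing is formed by two intersections that each contain an edge. It is \emph{contracted} if every edge between internal vertices has both ends of valence at least three.
\end{definition}

Fully reduced graphs are weakly reduced.

\begin{lemma}\label{lem:contract}
Any weakly reduced graph can be turned by contractions into a contracted, weakly reduced graph with the same trip permutations.
\end{lemma}

\begin{proof}
Let $v$ be an internal vertex with exactly two edges $e_1,e_2$, leading to internal vertices $u,u'$. Suppose $u=u'$. Then $e_1$ and $e_2$ bound a closed disk that is attached to the rest of the graph only at $u$. After renaming the edges, some $\trip_1$-segment arrives at $u$ along $e_1$ and turns into this disk. It can get out only by arriving at $u$ along $e_2$, which requires using $e_1$ again. So $u\ne u'$, and we may contract at $v$.

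Number the strands at $u,v,u'$ consistently. The strands at $u$ outside $e_1$ and those at $u'$ outside $e_2$ have complementary numbers, and together they number the merged vertex clockwise. A segment alternates between two numbers, so it enters and leaves $\{u,v,u'\}$ by the same strands before and after the move. The new segments are thus the old ones with $e_1$ and $e_2$ collapsed. Collapsing does not change the cyclic order in which two segments leave an intersection through a surviving edge. Hence the trip permutations and weak reducedness are preserved.

Contract for as long as possible, and consider an edge between internal vertices. Neither end has valence one, or the edge would be a whole component. The black end does not have valence two, since its neighbors are internal. If the white end had valence two, its other edge would go to the boundary. Our edge would then have multiplicity $r-1$, and the black end would have valence two after all.
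\end{proof}

\subsection{Square faces}

\begin{lemma}\label{lem:parallel}
In a weakly reduced graph, let $\ell$ and $\ell'$ be distinct $\trip_i$- and $\trip_{i'}$-segments with $|i-i'|\le1$. If they run along an edge in the same direction, then the intersection containing that edge is essential.
\end{lemma}

\begin{proof}
We may assume that the intersection avoids the boundary. Number the strands along it consistently, using an interval of integers for the given edge. Say $\ell$ and $\ell'$ use strands $y$ and $y'$ of this edge. Their other numbers are $z=y\pm i$ and $z'=y'\pm i'$, with the same sign. Since $y-y'$ and $z-z'$ differ by at most one, we may exchange $\ell$ and $\ell'$ so that $y'\le y$ and $z'\le z$.

Suppose a common edge $e$ contains the strands $y',\dots,y$, and look at either end of it. The strands $z'$ and $z$ are not in $e$. Moreover $e$ has at least $y-y'+1\ge z-z'$ strands, so it does not fit strictly between them. Thus $e$ avoids all of $z',\dots,z$. If $z'$ and $z$ lie in one edge, that edge contains $z',\dots,z$, and we repeat the argument with the roles of $y$ and $z$ exchanged. Otherwise the segments separate here, and going clockwise from $e$ we meet $\ell'$ before $\ell$.

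So $\ell'$ comes first clockwise at both ends of the intersection. This says that the four edges leaving it alternate.
\end{proof}

For a face $F$ with four edges, let $m(F)$ be the sum of their multiplicities. The two segments in the next proof are those used in \cite[Thm.~5.5]{GPPSS2}.

\begin{lemma}\label{lem:square}
In a weakly reduced graph, a square face $F$ whose two black vertices have valence three satisfies $m(F)\le r$.
\end{lemma}

\begin{proof}
Let the vertices of $F$ be $v,u,v',u'$ in clockwise order, with $v,v'$ black. Let $e,e'$ be the third edges at $v,v'$. Put $a=m(vu)$, $a'=m(uv')$, $b=m(vu')$, and $b'=m(u'v')$. Number the strands of $vu$, $vu'$, and $e$ at $v$ by the integer intervals $(-a,0]$, $(0,b]$, and $(b,r-a]$. In the consistent numberings, $uv'$ occupies $(r-a-a',r-a]$ at $u$, and $u'v'$ occupies $(b,b+b']$ at $u'$.

If $m(F)>r$, there is an integer $j$ with
\[
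\max(b,\ r-a-a')<j\le\min(r-a,\ b+b').
\]
Let $\ell$ and $\ell'$ be the $\trip_j$- and $\trip_{j-1}$-segments entering $v$ along strand $j$, which lies in $e$. They leave $v$ on strands $0$ and $1$. So $\ell$ runs through $v,u,v'$ and $\ell'$ runs through $v,u',v'$. By Lemma~\ref{lem:parallel}, their intersection through $e$ is essential.

Neither segment returns to $v$, since a second visit would repeat an edge. If both leave $v'$ along $e'$, Lemma~\ref{lem:parallel} gives a second essential intersection. Otherwise they run in opposite directions along a subpath of $u,v',u'$ with at least one edge. At one end of it $\ell$ follows the boundary of $F$ while $\ell'$ leaves outward, and at the other end the roles are reversed. So this intersection is essential too. Either way we have a bad double crossing.
\end{proof}

\section{Fully reduced graphs contract to Fraser graphs}\label{sec:converse}

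In view of Lemma~\ref{lem:contract}, the converse to Theorem~\ref{thm:reduced} takes the following form.

\begin{theorem}\label{thm:converse}
A contracted, weakly reduced graph is a Fraser graph.
\end{theorem}

The shape of the graph is determined by its $\trip_1$-segments alone.

\begin{lemma}\label{lem:structure}
In a contracted, weakly reduced graph $G$, every internal black vertex has valence three and three distinct neighbors, and every white vertex has a boundary neighbor.
\end{lemma}

\begin{proof}
Call the $2r$ $\trip_1$-segments \emph{zigzags}. They turn sharply left at white vertices and sharply right at black ones. Each edge is used by two different zigzags, in opposite directions. Their intersection there is essential: by definition for a boundary edge, and otherwise because both ends have valence at least three. Hence
\begin{equation}\label{eq:opposite}
\text{two zigzags pass through their common edges in opposite orders.}
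\end{equation}

Push each zigzag off the vertices, into the corners through which it turns, so that it meets $G$ only at midpoints of edges. The zigzags become simple arcs that cross exactly at these midpoints. They cut the disk into a cell in each face and a cell around each vertex, boundary vertices included. A black cell lies to the left of the zigzags bounding it, and a white cell to the right.

\emph{Step 1: depth.} Let the \emph{depth} of a point be the number of zigzags that have it weakly on their left. The face cells on the two sides of an edge both have depth one more than the cell at its white end. So all face cells have the same depth $k$. The depth is then $k+1$ on the closed black cells, which are disjoint disks, $k-1$ on the open white cells, and $k$ elsewhere.

Sum the depth over the vertices, edges, and two-dimensional cells of this subdivision, with signs $+,-,+$. The closed left side of each zigzag is a disk, of Euler characteristic one. Therefore
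\[
2r=k+(2r+n_\bullet)-n_\circ,
\]
and $k=2$ by \eqref{eq:count}. Each white cell lies to the left of exactly one zigzag, and each black cell to the left of exactly three.

\emph{Step 2: black vertices.} Suppose that a zigzag $\zeta$ runs along two sides of a black cell. Join their midpoints by a curve inside the cell. This curve and the stretch of $\zeta$ between the midpoints enclose a disk on the left of $\zeta$. The zigzag that crosses $\zeta$ at the end of the earlier side continues along the next side of the cell, so it enters this disk. It can leave only by crossing the same stretch again, farther along $\zeta$. This contradicts \eqref{eq:opposite}.

By Step 1, an internal black vertex $v$ therefore has valence at most three, and hence exactly three. Two of its three zigzags cross on any given edge $vu$. The cell of $u$ lies to the right of these two, and to the left of the third, which uses the other two edges at $v$. So the three neighbors of $v$ lie to the left of different zigzags, and are distinct.

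\emph{Step 3: white vertices.} Suppose that all neighbors $v_1,\dots,v_d$ of a white vertex $u$, listed clockwise, are internal. Let $\zeta$ be the zigzag with $u$ on its left. By Step 2, $\zeta$ visits each $v_j$ once, using the two edges other than $v_ju$. So the zigzag that runs through $v_j,u,v_{j+1}$ shares with $\zeta$ an edge at $v_j$ and then an edge at $v_{j+1}$. By \eqref{eq:opposite}, $\zeta$ visits $v_{j+1}$ before $v_j$. This cannot hold for every $j$ modulo $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
If $n_\bullet=0$, the graph consists of two white vertices, each joined to an interval of $r$ boundary points. It is the Fraser graph of $r$ parallel arcs. Assume $n_\bullet>0$.

Using Lemma~\ref{lem:structure}, pull each white vertex to the circle along one of its boundary edges. The white vertices become the corners of a polygon. By planarity, the black vertices span triangles in it with disjoint interiors. There are $n_\circ-2$ of them by \eqref{eq:count}, so they triangulate the polygon. For a side $uu'$ of the polygon, the path from $u$ to $u'$ through its triangle separates the boundary points between $u$ and $u'$ from all other white vertices. Hence the boundary neighbors of the white vertices are intervals, in the cyclic order of the polygon.

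Weight each side of the polygon by the multiplicity of the edge from its triangle to the opposite corner. Each diagonal $uu'$ lies in a square face $F$, with black vertices $v,v'$. Give it weight $r-m(F)$, which is nonnegative by Lemma~\ref{lem:square}. The third edge at $v$ has multiplicity
\[
r-m(vu)-m(vu')=\bigl(r-m(F)\bigr)+m(v'u)+m(v'u').
\]
By induction on the number of triangles beyond a side, the edge from any triangle to a corner has as multiplicity the total weight on and beyond the opposite side. This is Fraser's rule.

Summing at a black vertex shows that the total weight is $r$. The internal edges at a white vertex $u$ account for all the weight not incident to $u$. So the weight incident to $u$ equals its number of boundary neighbors. Replace each side or diagonal of weight $t$ by $t$ parallel arcs, and attach their ends in order to these boundary neighbors. We obtain a noncrossing matching. Since the sides have positive weight, its claws are the intervals found above, and $G$ is one of its Fraser graphs.
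\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:basis} and~\ref{thm:bijection}]
For each noncrossing matching $N$, fix boundary colors as in Theorem~\ref{thm:duality}, and let $\mathbf e_N$ be the corresponding basis tensor. By that theorem and (W1), the value of $[\mathcal F(T)]_q$ on $\mathbf e_N$ is nonzero if and only if $N=M(T)$. So the invariants $[\mathcal F(T)]_q$ are linearly independent, and by (W3) they form a basis. By (W2), the classes $\mathcal F(T)$ are distinct.

Fraser graphs are fully reduced by Theorem~\ref{thm:reduced}. Conversely, by Lemma~\ref{lem:contract} and Theorem~\ref{thm:converse}, every fully reduced graph $G$ contracts to a Fraser graph of some $T$ without changing its trip permutations. Thus $G$ lies in $\mathcal F(T)$, its invariant is $\pm[\mathcal F(T)]_q$, and $\trip_\bullet(G)=\prom_\bullet(T)$ by Theorem~\ref{thm:trip}. This proves that $\mathcal F$ is the stated bijection and that the invariants of fully reduced graphs are the basis just found.

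Finally, Fraser's construction commutes with rotating and reflecting the matching. By Lemma~\ref{lem:tableau}, promotion and evacuation correspond to rotation and reflection of graphs. In particular, rotation permutes the basis up to signs.
\end{proof}

\end{document}
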